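\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\pt}{\partial}
\newcommand{\fsum}{\sideset{}{'}\sum}

\begin{document}

\title{Vortex precession beyond logarithmic accuracy in a rotating nonaxisymmetric Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the precession frequency of a straight vortex in a rotating nonaxisymmetric harmonic trap through first order in the Thomas-Fermi (TF) parameter $\xi/R$, including the nonlogarithmic term. The result has no adjustable cutoff and covers arbitrary anisotropy, orbit size, and rotation speed, for two-dimensional and thin disk-shaped condensates. It predicts two kinds of dynamical instability of a central vortex. One occurs in a finite interval of rotation speeds where the precession changes sense, and the other arises from resonances with surface modes.
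\end{abstract}

\maketitle

\section{Introduction}

An off-center vortex in a trapped Bose-Einstein condensate circles the center of the trap, and the frequency $\om_p$ of this precession has been measured directly \cite{Ande00,Frei10}. In the Thomas-Fermi (TF) limit, where the healing length $\xi$ is much smaller than the radius $R$ of the condensate, $\om_p$ is known with logarithmic accuracy from matched asymptotic expansions \cite{Rubi94,Svid00b}, variational methods \cite{Lund00,Svid00a}, and effective field theory \cite{Espo17} (see Ref.~\cite{Jerr15} for a rigorous leading-order law of motion). For a nonaxisymmetric trap with angular velocity $\Omega$, Fetter and Kim \cite{Fett01} obtained
\begin{equation}\label{FK}
\om_p\approx\frac{\gamma\,\om_v}{1-s_0}\ln\frac R\xi-\nu,\qquad
\om_v\equiv\frac{\hbar}{MR_xR_y},\qquad
\nu\equiv\frac{2R_xR_y}{R_x^2+R_y^2}\,\Omega .
\end{equation}
Here $R_x$ and $R_y$ are the TF radii, $s_0=x_0^2/R_x^2+y_0^2/R_y^2$ specifies the orbit, and $\gamma=1$ or $3/2$ for a two-dimensional (2D) or disk-shaped condensate.

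Equation (\ref{FK}) has two limitations. First, it omits terms of order $\om_v$, which are not much smaller than the logarithmic one in practice. Such terms have been estimated \cite{Kim04} or fitted numerically \cite{Midd10,Kevr17} for axisymmetric traps, and calculated near a straight edge \cite{Angl02}. To our knowledge they have not been found for an elliptical condensate. Second, it neglects the density changes induced by the vortex, which is safe only if $\Omega$ is much smaller than the trap frequencies. Studies of faster rotation have concentrated on the shape and stability of the cloud, either without a vortex \cite{Reca01,Sinh01} or with one \cite{Kram02,Corr07}.

The present work removes both limitations. We keep the Lagrangian approach, but we solve for the phase instead of assuming a trial function. The problem separates into finite tridiagonal matrices and leads to Eq.~(\ref{slow}) for slow rotation and Eq.~(\ref{main}) for finite rotation. The new terms change the dynamics qualitatively. According to Eq.~(\ref{FK}), the frequency of a straight vortex is always real and passes through zero at a single rotation speed \cite{Svid00b}. We find that anisotropy splits this threshold in two, with an unstable interval in between. At larger $\Omega$, the precession can resonate with a surface mode, and the resulting growth rate is of order $(\xi/R)^{1/2}$ times the trap frequency.

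\section{Lagrangian for a straight vortex}
\label{sec:lag}

Consider the trap $V_{\rm tr}=\frac12M(\om_x^2x^2+\om_y^2y^2)$ in its rotating frame, with $\Omega\ge0$, and write $\Psi=\sqrt n\,e^{iS-i\mu t/\hbar}$. Outside the vortex core, the gradient of $\sqrt n$ is negligible. The density can then be eliminated from the Gross-Pitaevskii (GP) Lagrangian, leaving
\begin{equation}\label{P}
{\cal L}=\int d^2r\,{\cal P}(h),\qquad
h=\mu-V_{\rm tr}-\hbar\pt_tS-\frac{\hbar^2}{2M}|\nabla S|^2+\hbar\Omega\,(\hat z\times{\bf r})\cdot\nabla S .
\end{equation}
The pressure ${\cal P}$ vanishes for $h\le0$ and otherwise satisfies ${\cal P}'(h)=n=n_0(h/\mu)^\gamma$. A 2D condensate has $\gamma=1$. We leave $\gamma$ general so that the same formulas apply in Sec.~\ref{sec:3d}.

The stationary vortex-free solution \cite{Reca01} has $S_0=M\Omega\delta\,xy/\hbar$ and $n=n_0\rho^\gamma$, where
\begin{equation}
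\rho=1-s,\qquad s=X^2+Y^2,\qquad X=x/R_x,\qquad Y=y/R_y .
\end{equation}
With $\om_\perp^2=\frac12(\om_x^2+\om_y^2)$ and $\bom^2=\om_\perp^2+\delta^2\Omega^2$, the radii and the deformation $\delta=(R_x^2-R_y^2)/(R_x^2+R_y^2)$ obey
\begin{equation}
R_{x,y}^2=\frac{2\mu}{M\bom^2(1\mp\delta)},\qquad
\delta\,(\bom^2-2\Omega^2)=\tfrac12(\om_y^2-\om_x^2).
\end{equation}
From here on, $z=X+iY=\sqrt s\,e^{i\theta}$ denotes the scaled position. In these coordinates, the background flow is a rigid clockwise rotation at the rate $\nu=\Omega\sqrt{1-\delta^2}$, so the convective derivative is
\begin{equation}
D=\pt_t-\nu\,\pt_\theta .
\end{equation}

Now add a singly quantized vortex at $z_0(t)$, with $S=S_0+S_1$. A subscript 0 on $s$, $\theta$, or $\rho$ refers to this point. We expand in $\xi/R\sim\om_v/\bom$, where $\xi=\hbar/\sqrt{2M\mu}$, at fixed $|\delta|<1$ and $s_0<1$. Through second order, the change in the integrand of Eq.~(\ref{P}) is
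\begin{equation}\label{expand}
-\hbar n\,DS_1+\frac{\hbar^2}{2}\left[\frac{dn}{dh}(DS_1)^2-\frac nM|\nabla S_1|^2\right].
\end{equation}
The displacement of the edge does not contribute at this order, because ${\cal P}$ and ${\cal P}'$ vanish there.

Equation (\ref{expand}) applies outside a circle of physical radius $d$ around the vortex, with $\xi\ll d\ll R$. Inside the circle, and in the local rest frame of the fluid, the leading-order solution is the vortex of a uniform condensate with healing length $\xi/\sqrt{\rho_0}$. Its energy is $(\pi\hbar^2n_0\rho_0^\gamma/M)\ln(\zeta d\sqrt{\rho_0}/\xi)$, where $\zeta\approx1.464$ in two dimensions \cite{Peth08}.

It is convenient to write $S_1=S_c+\varphi$. Here $\varphi$ is single valued, and $S_c$ is the phase of a static vortex in the \emph{circular} profile $\rho^\gamma$ of the $XY$ plane, so that $\pt_X(\rho^\gamma\pt_XS_c)+\pt_Y(\rho^\gamma\pt_YS_c)=0$. We choose $S_c$ to be an odd function of $\theta-\theta_0$, which gives
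\begin{equation}\label{DSc}
DS_c=-(\dot\theta_0+\nu)\,\pt_\theta S_c+\dot s_0\,\pt_{s_0}S_c .
\end{equation}
The angular average of $\pt_\theta S_c$ is 1 for $s>s_0$ and 0 for $s<s_0$, and that of $\pt_{s_0}S_c$ vanishes. Since $\varphi$ adds only a total time derivative to the first term of Eq.~(\ref{expand}), we find
\begin{equation}\label{L}
{\cal L}=\frac{\pi\hbar^2n_0}{M}\left[\frac{\rho_0^{\gamma+1}}{\gamma+1}\,\frac{\dot\theta_0+\nu}{\om_v}-W\right],
\end{equation}
where
\begin{align}\label{W}
W={}&\rho_0^\gamma\ln\frac{\zeta d\sqrt{\rho_0}}{\xi}
+\frac1{2\pi\sqrt{1-\delta^2}}\int_{|{\bf r}-{\bf r}_0|>d}\!dX\,dY\nonumber\\
&\times\left\{\rho^\gamma\left[(1-\delta)(\pt_XS_1)^2+(1+\delta)(\pt_YS_1)^2\right]-\frac{2\gamma}{\bom^2}\rho^{\gamma-1}(D\varphi)^2\right\}.
\end{align}
The corresponding equations for the vortex are
\begin{equation}\label{eom}
\dot\theta_0+\nu=-\frac{\om_v}{\rho_0^\gamma}\frac{\pt W}{\pt s_0},\qquad
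\dot s_0=\frac{\om_v}{\rho_0^\gamma}\frac{\pt W}{\pt\theta_0}.
\end{equation}

In the last term of Eq.~(\ref{W}), we have replaced $DS_1$ by $D\varphi$. By Eqs.~(\ref{DSc}) and (\ref{eom}), the difference is of order $\om_v\ln(R/\xi)$, so it gives only a higher-order source for $\varphi$. At order $\om_v$, it adds total time derivatives of bounded quantities to Eq.~(\ref{eom}). These do not alter the mean precession rate, and they are themselves negligible for $\Omega\ll\om_\perp$.

\section{Two-dimensional condensate: slow rotation}
\label{sec:slow}

For $\Omega\ll\om_\perp$, the term $(D\varphi)^2$ can be dropped, and $W$ reduces to a function $W_0(z_0)$. The current then has a stream function $\chi$, with $\rho^\gamma\nabla S_1=\nabla\chi\times\hat z$, that vanishes at the edge and satisfies
\begin{equation}\label{chi}
-\nabla\cdot(\rho^{-\gamma}\nabla\chi)=2\pi\delta^{(2)}({\bf r}-{\bf r}_0)
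\end{equation}
in the physical coordinates. Near the vortex, $\chi\approx-\rho_0^\gamma\ln|{\bf r}-{\bf r}_0|+\chi_{\rm reg}$. An integration by parts eliminates $d$ and gives
\begin{equation}\label{Wreg}
W_0=\rho_0^\gamma\ln(\zeta\sqrt{\rho_0}/\xi)+\chi_{\rm reg}.
\end{equation}

The collective modes of a TF condensate are polynomials \cite{Stri96,Csor99,Sinh01}, and the same structure allows us to solve Eq.~(\ref{chi}). Let $P^\beta_{pq}$ be the disk polynomials \cite{Wuns05}, orthonormal on $s<1$ with weight $\rho^\beta$, whose leading term is a positive multiple of $z^p\bar z^q$. They obey
\begin{align}\label{ladder}
\pt_zP^\beta_{pq}&=\sqrt{p(q+\beta+1)}\,P^{\beta+1}_{p-1,q},\nonumber\\
-\rho^{-\beta}\pt_{\bar z}\left(\rho^{\beta+1}P^{\beta+1}_{p-1,q}\right)&=\sqrt{p(q+\beta+1)}\,P^\beta_{pq},
\end{align}
along with the complex conjugate relations. Indeed, the two operations are adjoint, each preserves orthogonality to polynomials of lower degree, and their product multiplies the leading monomial by $p(q+\beta+1)$.

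We group the polynomials into blocks of fixed degree $l=p+q$. Within a block, define $m=p-q$, $N=l+\gamma$, and
\begin{equation}
a_p=\sqrt{p(q+\gamma)},\qquad b_p=\sqrt{q(p+\gamma)},\qquad
\lambda_p=a_p^2+b_p^2=\tfrac12(N^2-\gamma^2-m^2).
\end{equation}
For $1\le p\le l-1$, introduce the functions $v_p=\rho^{\gamma+1}P^{\gamma+1}_{p-1,q-1}$. The hypergeometric form of the Jacobi polynomials gives, for $m\ge0$,
\begin{equation}\label{v}
v_p=(-1)^{q-1}\sqrt{\frac{N\,(q)_m(q+\gamma+1)_m}{\pi}}\;\frac{z^m}{m!}\;{}_2F_1(p,-q-\gamma;m+1;s),
\end{equation}
where $(q)_m$ is the rising factorial. Negative $m$ follows by conjugation. Equation (\ref{ladder}) shows that
\begin{equation}\label{dv}
\pt_zv_p=-b_p\,\rho^\gamma P^\gamma_{p-1,q},\qquad
\pt_{\bar z}v_p=-a_p\,\rho^\gamma P^\gamma_{p,q-1}.
\end{equation}
The $l-1$ flows with stream functions $v_p$ and the $l+1$ gradients of $P^{\gamma-1}_{pq}$ are mutually orthogonal in the $XY$ plane. Together they span all $2l$ vector fields built from the $P^\gamma$ of degree $l-1$, so the $v_p$ form a complete set of stream functions.

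For any function $F$,
\begin{equation}\label{quad}
(1-\delta)|\pt_XF|^2+(1+\delta)|\pt_YF|^2=2|\pt_zF|^2+2|\pt_{\bar z}F|^2-4\delta\,{\rm Re}\left[(\pt_zF)^*\pt_{\bar z}F\right].
\end{equation}
Equations (\ref{dv}) and (\ref{quad}) show that the anisotropy does not couple different blocks. The projection of Eq.~(\ref{chi}) onto block $l$ involves only the real symmetric tridiagonal matrix
\begin{equation}
B_{pp}=\lambda_p,\qquad B_{p,p-1}=-\delta\,b_pa_{p-1},
\end{equation}
which has order $l-1$ and is positive definite for $|\delta|<1$. Hence
\begin{equation}\label{green}
\chi=\pi\sqrt{1-\delta^2}\,\sum_{l\ge2}v(z)^TB^{-1}v(z_0)^* .
\end{equation}

This series diverges logarithmically at $z=z_0$, and the finite part must be extracted with care. The polynomials $P^{\gamma+1}_{p-1,q-1}$ are eigenfunctions of the diffusion operator
\begin{equation}
\pt_X^2+\pt_Y^2-({\bf X}\cdot\pt_{\bf X})^2-(2\gamma+4)\,{\bf X}\cdot\pt_{\bf X},
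\end{equation}
with eigenvalue $(\gamma+2)^2-N^2$. Apart from a factor $1+O(\tau)$, inserting $e^{-\tau N^2}$ in Eq.~(\ref{green}) therefore smooths $\chi/\rho^{\gamma+1}$ with the heat kernel of this operator. For small $\tau$, the kernel is a Gaussian with covariance $2\tau(1-{\bf X}_0{\bf X}_0^T)$.

In physical coordinates, this Gaussian has principal variances $2\tau d_1^2$ and $2\tau d_2^2$, where $d_1^2+d_2^2=R_x^2(1-X_0^2)+R_y^2(1-Y_0^2)$ and $d_1d_2=R_xR_y\sqrt{\rho_0}$. The average of $\ln|{\bf r}-{\bf r}_0|$ over it is $\frac12(\ln4\tau-C)+\ln\ell$. Here $C$ is Euler's constant, and
\begin{equation}\label{ell}
\ell=\tfrac12(d_1+d_2)=\tfrac12\left[R_x^2(1-X_0^2)+R_y^2(1-Y_0^2)+2R_xR_y\sqrt{\rho_0}\right]^{1/2}.
\end{equation}
Accordingly, we define the finite part of a series by
\begin{equation}\label{fp}
\fsum_l t_l\equiv\lim_{\tau\to0}\Big[\sum_le^{-\tau N^2}t_l+\tfrac12c\,(\ln4\tau-C)\Big],
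\end{equation}
where $c$ is the unique constant that cancels the divergence. Equation (\ref{Wreg}) then becomes
\begin{equation}\label{W0}
W_0=\rho_0^\gamma\ln\frac{\zeta\ell\sqrt{\rho_0}}{\xi}+\pi\sqrt{1-\delta^2}\,\fsum_{l\ge2}v(z_0)^TB^{-1}v(z_0)^*,
\end{equation}
with $c=\rho_0^\gamma$. Near ${\bf r}={\bf r}_0$, the Green's function $\chi$ is a smooth function plus a smooth multiple of $\ln|{\bf r}-{\bf r}_0|$. The limit in Eq.~(\ref{fp}) therefore commutes with derivatives with respect to ${\bf r}_0$.

By Eq.~(\ref{eom}), the vortex follows a contour of $H=W_0-\nu\rho_0^{\gamma+1}/[(\gamma+1)\om_v]$, with
\begin{equation}
\dot X_0=\frac{\om_v}{2\rho_0^\gamma}\frac{\pt H}{\pt Y_0},\qquad
\dot Y_0=-\frac{\om_v}{2\rho_0^\gamma}\frac{\pt H}{\pt X_0}.
\end{equation}
This is a Hamiltonian system with one degree of freedom. A closed orbit has the frequency
\begin{equation}\label{slow}
\om_p=-\om_v\frac{dH}{dJ},\qquad J=\frac1\pi\int_{\rm inside\ orbit}dX\,dY\,\rho^\gamma .
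\end{equation}
Keeping only the term $\rho_0^\gamma\ln(R/\xi)$ in $W_0$ reproduces Eq.~(\ref{FK}).

Near the center, $W_0\approx{\rm const}-\Lambda_xX_0^2-\Lambda_yY_0^2$, and only $|m|\le2$ contributes in Eq.~(\ref{v}). Let $G_{mm'}$ be the elements of $B^{-1}$, labeled by $m$. Expansion of Eqs.~(\ref{v}) and (\ref{ell}) gives
\begin{equation}\label{Lam}
\Lambda_{x,y}=\gamma\ln\frac{\zeta\bar R}{\xi}+\frac12+\frac{R_{x,y}}{4\bar R}+\sqrt{1-\delta^2}\,\fsum_{l\ge2}N\,t_l^\pm,
\end{equation}
where $\bar R=\frac12(R_x+R_y)$, the upper sign belongs to $x$, and
\begin{align}
t_{2j}^\pm&=2j(j+\gamma)\,G_{00}\pm2\sqrt{(j-1)j(j+\gamma)(j+\gamma+1)}\;G_{02},\nonumber\\
t_{2j+1}^\pm&=-2j(j+\gamma+1)\,(G_{11}\pm G_{1,-1}).
\end{align}
The linearized equations are $\dot X_0=-(\om_v\Lambda_y-\nu)Y_0$ and $\dot Y_0=(\om_v\Lambda_x-\nu)X_0$, so that
\begin{equation}\label{small}
\om_p^2=(\om_v\Lambda_x-\nu)(\om_v\Lambda_y-\nu).
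\end{equation}

For weak anisotropy, the sums can be done in closed form. Write $\lambda_{(m)}=\frac12(N^2-\gamma^2-m^2)$. To first order in $\delta$, we have $(B^{-1})_{pp}=1/\lambda_p$ and $(B^{-1})_{p,p-1}=\delta\,b_pa_{p-1}/\lambda_p\lambda_{p-1}$, whence
\begin{equation}
t_{2j}^\pm=1\pm\frac\delta2\left(1-\frac{2\gamma}{\lambda_{(2)}}\right),\qquad
t_{2j+1}^\pm=-\left(1-\frac\gamma{\lambda_{(1)}}\right)\mp\frac\delta2\left(1-\frac\gamma{\lambda_{(1)}}\right)^2.
\end{equation}
The second expression vanishes for $l=1$, so that term may be included. Let $\psi$ be the digamma function, and define
\begin{equation}
x_m^\pm=\tfrac12\left(m+\gamma\pm\sqrt{m^2+\gamma^2}\right),\qquad F_m=\psi(x_m^-)+\psi(x_m^+).
\end{equation}
We need $\sum'_{l\ge1}(-1)^{l+1}N=\frac12\gamma+\frac14$ and two sums that follow from partial fractions:
\begin{equation}
\fsum_{l=m,m+2,\dots}\frac N{\lambda_{(m)}}=-C-\frac{F_m}2,\qquad
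\sum_{l\ {\rm odd}}\frac N{\lambda_{(1)}^2}=\frac{\psi'(x_1^-)-\psi'(x_1^+)}{4\sqrt{1+\gamma^2}} .
\end{equation}
The result is $\Lambda_{x,y}=\Lambda_0\mp k\delta+O(\delta^2)$, with
\begin{align}
\Lambda_0&=\gamma\left(\ln\frac{\zeta\bar R}\xi-C-\frac{F_1}2\right)+\frac{1-\gamma}2,\label{L0}\\
k&=\frac\gamma4+\frac\gamma2(F_1-F_2)+\frac{\gamma^2\left[\psi'(x_1^-)-\psi'(x_1^+)\right]}{8\sqrt{1+\gamma^2}} .\label{k}
\end{align}
For $\gamma=1$, tabulated values of $\psi$ and $\psi'$ give
\begin{equation}
\Lambda_0\approx\ln(\bar R/\xi)+1.49,\qquad k\approx0.592 .
\end{equation}

Two limits provide checks. For $\delta=\Omega=0$, Eq.~(\ref{L0}) gives $\om_p=(\hbar\om_\perp^2/2\mu)\ln({\cal A}\mu/\hbar\om_\perp)$ with ${\cal A}\approx8.9$. This agrees with the value ${\cal A}\approx8.88$ fitted to numerical spectra \cite{Midd10,Kevr17}. For $\gamma\to0$, Eq.~(\ref{chi}) describes a uniform fluid in a rigid ellipse, and Eq.~(\ref{k}) gives $k\to\frac12$. In that case, $\chi_{\rm reg}$ is the logarithm of the conformal radius. The map $w\mapsto w+\frac12\delta w^3$ of the unit disk yields $\chi_{\rm reg}\approx{\rm const}-s_0+\frac12\delta(X_0^2-Y_0^2)$, as required.

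Equation (\ref{small}) shows that the central vortex is dynamically unstable when $\nu/\om_v$ lies between $\Lambda_x$ and $\Lambda_y$. For small $\delta$, this interval has width $\Delta\Omega=2k|\delta|\om_v$, and the maximum growth rate is $k|\delta|\om_v$. The origin of the effect is simple. Both the logarithmic energy and the rotational energy depend only on $s_0$, and their curvatures cancel at the threshold. The remaining energy has no such symmetry. With increasing $\Omega$, the center thus changes from a maximum of $H$ to a saddle, and only later to a minimum. Unlike the imaginary frequencies found in Ref.~\cite{Svid00b}, this instability involves no bending of the line.

\section{Two-dimensional condensate: finite rotation}
\label{sec:fast}

When $\nu\gg\om_v\ln(R/\xi)$, the vortex nearly follows the background flow, with $s_0$ constant and $\dot\theta_0=-\nu$. The strain of this flow continually deforms the field of the vortex and drives density oscillations, so we must retain $(D\varphi)^2$.

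The stream function of $S_c$ in the $XY$ plane is $\sum c_pv_p$, with $c_p=\pi v_p(z_0)^*/\lambda_p$. Expand $\varphi=i\sum f_pP^{\gamma-1}_{pq}$, where now $0\le p\le l$. Equations (\ref{ladder}) and (\ref{dv}) give
\begin{equation}
\pt_zS_1=i\sum(a_pf_p-b_pc_p)P^\gamma_{p-1,q},\qquad
\pt_{\bar z}S_1=i\sum(b_pf_p+a_pc_p)P^\gamma_{p,q-1}.
\end{equation}
By Eq.~(\ref{quad}), the gradient energy in block $l$ depends on $f$ through $f^\dagger Af-2\delta\,{\rm Re}\sum_pc_p^*\sigma_p^Tf$. Here $A$ is symmetric and tridiagonal, and
\begin{equation}
A_{pp}=\lambda_p,\qquad A_{p,p-1}=-\delta\,a_pb_{p-1},\qquad
\sigma_p=a_pa_{p+1}e_{p+1}-b_pb_{p-1}e_{p-1},
\end{equation}
with $e_p$ the unit vectors. The static flow of Sec.~\ref{sec:slow} corresponds to $f^{\rm st}=\delta A^{-1}\sum_pc_p\sigma_p$. Since the gradient energy is stationary there,
\begin{equation}\label{Wdyn}
W=W_0+\frac1{\pi\sqrt{1-\delta^2}}\sum_l\left[(f-f^{\rm st})^\dagger A\,(f-f^{\rm st})-\frac\gamma{\bom^2}|Df|^2\right],
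\end{equation}
where $(Df)_p=\dot f_p-im\nu f_p$. The blocks $l=0$ and $l=1$ have no source. In particular, the center of mass decouples, as it must in a harmonic trap.

On the unperturbed orbit, $c_p\propto e^{im\nu t}$. Define
\begin{equation}
\kappa=\gamma\nu^2/\bom^2,\qquad K_p={\rm diag}_{p'}\,(m'-m),
\end{equation}
where $m'=2p'-l$. The periodic response to each $c_p$ is then $f=\delta\,c_p(A-\kappa K_p^2)^{-1}\sigma_p$. Different $p$ have different frequencies and do not interfere in the time average. The mean of Eq.~(\ref{Wdyn}) is therefore $\overline W_0+\Delta W$, where
\begin{align}
\overline W_0&=\rho_0^\gamma\ln\frac{\zeta\bar R\sqrt{\rho_0}\,(1+\sqrt{\rho_0})}{2\xi}
+\pi\sqrt{1-\delta^2}\,\fsum_{l\ge2}\,\sum_{p=1}^{l-1}|v_p(z_0)|^2(B^{-1})_{pp},\label{Wbar}\\
\Delta W&=-\frac{\pi\delta^2}{\sqrt{1-\delta^2}}\sum_{l\ge2}\sum_{p=1}^{l-1}\frac{|v_p(z_0)|^2}{\lambda_p^2}\,
\sigma_p^T\left[(A-\kappa K_p^2)^{-1}-A^{-1}\right]\sigma_p .\label{dW}
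\end{align}
To average $\ln\ell$, we have used the identity $4\ell^2=(R_x\sqrt{\rho_0}+R_y)^2\cos^2\theta_0+(R_x+R_y\sqrt{\rho_0})^2\sin^2\theta_0$.

The mean of $W$ is stationary with respect to periodic variations of $f$, and it does not depend on the initial angle of the vortex. Averaging Eq.~(\ref{eom}) thus shows that $s_0$ has no drift and that
\begin{equation}\label{main}
\om_p=-\nu-\frac{\om_v}{(1-s_0)^\gamma}\,\frac{d}{ds_0}\left(\overline W_0+\Delta W\right).
\end{equation}
This is the complete precession frequency through order $\om_v$. It agrees with Eq.~(\ref{slow}) in the common range $\om_v\ln(R/\xi)\ll\Omega\ll\om_\perp$. Note that $\Delta W$ contains no $\ln\xi$, so compressibility leaves the logarithmic term of Eq.~(\ref{FK}) unchanged.

The series (\ref{dW}) has infinitely many poles, one for each resonance between the orbit and a collective mode. We now show that it nevertheless converges absolutely for almost every $\kappa$, at any fixed $|\delta|<1$ and $s_0<1$. Write $A=\lambda^{1/2}(1-\delta T)\lambda^{1/2}$, where $\lambda={\rm diag}(\lambda_p)\ge\gamma l$. The matrix $T$ is tridiagonal, and $\|T\|\le1$ because $A\ge0$ for $\delta=\pm1$. The Neumann series then bounds the elements of $(1-\delta T)^{-1}$ by $|\delta|^{|p'-p''|}/(1-|\delta|)$. Consequently, this matrix is bounded, uniformly in $l$ and $p$, in every norm weighted by a power of $1+|p'-p|$.

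Set $y=K_pA^{-1}\sigma_p$ and $Q=K_pA^{-1}K_p$. Each factor $K_p$ costs one power of the weight, each $\lambda^{-1/2}$ supplies $(\gamma l)^{-1/2}$, and $|\lambda^{-1/2}\sigma_p|^2\le\lambda_p$. Hence
\begin{equation}\label{bound}
|Q^ry|^2\le C_r\,\lambda_p\,l^{-2r-1}\qquad(r=0,1,\dots),
\end{equation}
with $C_r$ independent of $l$ and $p$. The quadratic form in Eq.~(\ref{dW}) equals
\begin{equation}
\kappa\,y^T(1-\kappa Q)^{-1}y=\sum_i\frac{\kappa\,y_i^2}{1-\kappa/\kappa_i},
\end{equation}
where $1/\kappa_i\ge0$ are the eigenvalues of $Q$ and $y_i$ are the components of $y$ along its eigenvectors.

By Eq.~(\ref{bound}) with $r=0$, the terms with $\kappa_i>2\kappa$ are dominated by a multiple of $\sum_ll^{-1}\sum_p|v_p|^2/\lambda_p$. This sum is finite, because without the factor $l^{-1}$ it is the positive series in Eq.~(\ref{W0}) for $\delta=0$, which diverges only logarithmically. For $\kappa_i\le2\kappa$, Eq.~(\ref{bound}) gives $y_i^2\le C_r(2\kappa)^{2r}\lambda_pl^{-2r-1}$ for every $r$, so these residues fall faster than any power of $l$. Block $l$ has at most $l^2$ poles. By the Borel-Cantelli lemma, almost every $\kappa$ lies farther than $l^{-4}$ from all of them for all sufficiently large $l$. This proves the convergence.

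The sum is also smooth in $s_0$ for such $\kappa$. After subtraction of enough terms of the expansion in $\kappa$, Eq.~(\ref{bound}) allows the remainder to be differentiated term by term. The subtracted terms are integrals of iterated solutions of the static elliptic problem. Their only singularity moves with the vortex and is not worsened by $D$, so they too depend smoothly on $s_0$.

The lowest block gives a useful check. For $l=2$, we have $\sigma_1=\sqrt{2\gamma(\gamma+1)}\,(e_2-e_0)$, and
\begin{equation}\label{l2}
\Delta W_{l=2}=-\frac{\gamma+2}{\gamma+1}\,\frac{\delta^2}{\sqrt{1-\delta^2}}\,\frac{\nu^2}{\bom^2-2\nu^2}\,\rho_0^{2\gamma+2}.
\end{equation}
This term can be found independently by letting the deformation relax, in the spirit of Ref.~\cite{Kram02}. At fixed area $\pi R_xR_y$, the $\delta$-dependent energy per particle of the vortex-free cloud is
\begin{equation}
\frac{MR_xR_y}{2(\gamma+2)}\,\frac{\om_\perp^2-\frac12\delta(\om_y^2-\om_x^2)-\delta^2\Omega^2}{\sqrt{1-\delta^2}},
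\end{equation}
and the vortex adds $-\hbar\Omega\sqrt{1-\delta^2}\,\rho_0^{\gamma+1}$. Making the sum stationary in $\delta$, to second order in $\hbar$, reproduces Eq.~(\ref{l2}).

Equation (\ref{main}) fails close to a pole, but the same Lagrangian then determines the small oscillations of a central vortex. Terms linear in $z_0$ occur only for odd $l=2j+1$ and $m=\pm1$, where $\pi|v_p|^2=Nj(j+\gamma+1)s_0$. If $z_0\propto e^{i\om t}$, the matrix $A-\kappa K_p^2$ for $m=1$ is replaced by $A-(\gamma/\bom^2)\,{\rm diag}(\om+m'\nu)^2$. The source with $m=-1$ contributes equally.

Suppose that this matrix has a simple zero eigenvalue at $\om=\om_r\approx-\nu$, with real unit eigenvector $u$, and that $\langle K\rangle\equiv u^TK_pu\ne0$. Near $\om_r$, the eigenvalue is $-(2\gamma\nu/\bom^2)\langle K\rangle(\om-\om_r)$. Keeping this resonant term in Eq.~(\ref{dW}) and varying Eq.~(\ref{L}) with respect to $s_0$ at fixed $\om$, we obtain
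\begin{equation}\label{res}
(\om+\nu)(\om-\om_r)=-\Gamma^2\,{\rm sgn}\langle K\rangle,\qquad
\Gamma^2=\frac{\om_v\bom^2\delta^2\,Nj(j+\gamma+1)\,(\sigma_p^Tu)^2}{\gamma\nu\sqrt{1-\delta^2}\,\lambda_{(1)}^2\,|\langle K\rangle|}.
\end{equation}
The neglected terms shift the two frequencies by amounts of order $\om_v\ln(R/\xi)$, which is asymptotically small compared with $\Gamma$. For $\langle K\rangle<0$, Eq.~(\ref{res}) describes an avoided crossing. For $\langle K\rangle>0$, the frequency is complex whenever $|\om_r+\nu|<2\Gamma$, and the maximum growth rate is $\Gamma$.

As an example, take small $\delta$ and the surface mode $m'=l$, for which $u\approx e_l$, $\om_r=\sqrt l\,\bom-l\nu$, and $\langle K\rangle=l-1>0$. Resonance occurs at
\begin{equation}\label{Oml}
\Omega_l\approx\frac{\sqrt l}{l-1}\,\om_\perp,\qquad l=3,5,7,\dots .
\end{equation}
To leading order, the components of $u$ between $p'=l$ and the source follow from
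\begin{equation}
u_{p'-1}=\frac{\delta\,a_{p'}b_{p'-1}}{\lambda_{p'-1}-\kappa\,(m'-3)^2}\,u_{p'} .
\end{equation}
Every denominator is positive, since $\lambda_{p'-1}>\gamma l=\kappa(l-1)^2$. Thus $\sigma_p^Tu\approx a_{j+1}a_{j+2}u_{j+2}$ does not vanish, and each odd $l\ge3$ produces an unstable interval. Its width is $4\Gamma_l/(l-1)$, with $\Gamma_l\propto|\delta|^{(l-1)/2}$. The first two growth rates are given by
\begin{align}\label{G35}
\Gamma_3^2&=\frac{2\sqrt3\,(\gamma+1)_3}{(3\gamma+4)^2}\,\delta^2\om_v\om_\perp,&
\Gamma_5^2&=\frac{384\sqrt5\,(\gamma+1)_5}{(5\gamma+12)^2(15\gamma+32)^2}\,\delta^4\om_v\om_\perp .
\end{align}
For $\gamma=1$, these expressions yield $\Gamma_3\approx1.30\,|\delta|\sqrt{\om_v\om_\perp}$ at $\Omega\approx0.866\,\om_\perp$ and $\Gamma_5\approx0.98\,\delta^2\sqrt{\om_v\om_\perp}$ at $\Omega\approx0.559\,\om_\perp$.

At these rotation speeds, the precession mode has positive energy in the rotating frame, whereas the surface mode has negative energy. The anisotropy couples them, and both can grow at no cost in energy. All the resonances with $l\ge5$ lie below the quadrupole resonance at $\om_\perp/\sqrt2$.

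\section{Three-dimensional condensate}
\label{sec:3d}

The same formulas describe a disk-shaped condensate with axial TF radius $R_z\ll R$. As in Ref.~\cite{Fett01}, we take the vortex to be straight and the phase to be independent of the axial coordinate $x_3$. The local density is $(h-\frac12M\om_z^2x_3^2)/g$, where $g$ is the interaction strength. Integration over $x_3$ gives Eq.~(\ref{P}) with $\gamma=3/2$ and central column density $n_0=4R_z\mu/3g$.

Only the core constant requires a new calculation. Along the vortex, the healing length is $\xi/\sqrt{\rho_0(1-\eta^2)}$, where $\eta=x_3/R_z\sqrt{\rho_0}$. The logarithm in the core energy must be averaged with the weight $1-\eta^2$, which adds
\begin{equation}
\frac38\int_{-1}^1d\eta\,(1-\eta^2)\ln(1-\eta^2)=\ln2-\frac56 .
\end{equation}
Thus $\zeta\approx1.464\times2e^{-5/6}\approx1.27$. For a central vortex with $\delta=0$, Eq.~(\ref{W0}) gives $W_0=\ln(\zeta R/\xi)-\frac12[C+\psi(5/2)]\approx\ln(0.671R/\xi)$, in agreement with the known vortex energy \cite{Lund97}.

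With these values of $\gamma$ and $\zeta$, Eqs.~(\ref{slow}), (\ref{small}), and (\ref{main}) apply without change. In particular,
\begin{equation}
\Lambda_0\approx\tfrac32\left[\ln(\bar R/\xi)+0.73\right],\qquad k\approx0.665,
\end{equation}
and the coefficients $1.30$ and $0.98$ in $\Gamma_3$ and $\Gamma_5$ become $1.37$ and $1.03$.

Bending changes the logarithmic term by a fraction of order $R_z^2/R^2$ \cite{Svid00b}. The nonlogarithmic terms found here are therefore the leading correction to Eq.~(\ref{FK}) when $(R_z/R)^2\ln(R/\xi)\ll1$. They do not apply to spherical or elongated condensates.

\section{Discussion and conclusions}

The precession frequency in a rotating nonaxisymmetric trap contains three contributions through order $\xi/R$. The first is advection by the background flow. The second comes from the static energy $W_0$, whose logarithmic part gives Eq.~(\ref{FK}) and whose remainder depends on the shape of the whole condensate. The third, $\Delta W$, is the response of the collective modes, and it vanishes unless the trap is both anisotropic and rotating. The only input from the vortex core is the constant $\zeta$ of the uniform GP vortex.

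The reduction of the GP equation to Eq.~(\ref{L}) is an asymptotic matching, and we have not proved error bounds for the full equation. It is not uniform near the edge or as $|\delta|\to1$. The convergence argument concerns the resulting hydrodynamic series. Modes of very high degree are not described correctly by hydrodynamics, but Eq.~(\ref{bound}) shows that their resonances are extremely weak. In addition, the vortex-free flow has its own unstable ranges of $\Omega$ and $\delta$ \cite{Sinh01}. Equation (\ref{main}) describes a persistent orbit only where those instabilities are absent or slow.

The predictions could be tested with the Bogoliubov spectrum of a central vortex in a 2D elliptical trap. The anomalous frequency should become imaginary in an interval of width $1.18\,|\delta|\,\om_v$ around the usual threshold for metastability. Complex frequencies should also appear near the speeds in Eq.~(\ref{Oml}), although corrections of order $\om_v\ln(R/\xi)$ will displace these intervals at moderate $R/\xi$. An extension to a curved vortex in a triaxial trap, where Kelvin waves provide further resonances, remains to be worked out.

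\end{document}
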